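\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dt}{\partial_t}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bS}{\mathbf S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{openproblem}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title[The anharmonic oscillator model without saturation]{The anharmonic oscillator model of nonlinear optics without saturation. Global regularity, uniqueness and open problems}
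\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The focusing cubic NLS equation is an envelope approximation of Maxwell's equations coupled to an anharmonic oscillator. Its solutions can blow up. Joly, M\'etivier and Rauch proved in 1996 that those of the Maxwell system do not, under a saturation assumption that excludes every polynomial nonlinearity. We prove that smooth solutions are global in dimension three for confining potentials of arbitrary polynomial degree, including the cubic/quintic self-focusing medium. We also obtain global existence and uniqueness for discontinuous media and, for the isotropic cubic oscillator, for all data of finite energy. The proofs rest on an envelope estimate in a regime with no small parameter.
\end{abstract}

\maketitle

\section{Introduction}

The anharmonic oscillator model for light in a nonlinear dielectric reads
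\begin{equation}\label{model}
\left\{\begin{array}{l}
\dt B+\curl E=0,\qquad \dt E-\curl B=-\dt P,\vspace{1mm}\\
\dt^2P+\nu\dt P+\nabla V(P)=E,\qquad t>0,\quad x\in\R^3.
\end{array}\right.
\end{equation}
Here $B$ and $E$ are the magnetic and electric fields, $P$ is the polarization, $V$ is the potential that binds the electrons, and $\nu\geq0$.

This is a semilinear symmetric hyperbolic system for $(B,E,P,\dt P)$. Data in $H^s$, $s\geq2$, generate a unique maximal solution, which can cease to exist only if $P$ becomes unbounded. The energy
$$
\int_{\R^3}\frac12\big(|B|^2+|E|^2+|\dt P|^2\big)+V(P)\,dx
$$
does not increase, but it gives no pointwise control, and the equation for $P$ has no smoothing effect in $x$.

For wave packets, \eqref{model} is approximated by the cubic NLS equation \cite{DJMR,CL}, whose solutions may blow up. Dumas, Lannes and Szeftel \cite{DLS} derived and justified several corrections to this approximation, and asked which of the corrected NLS equations still blow up. We address a different question: {\it can the Maxwell system itself blow up?}

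The answer is known for saturated media. Joly, M\'etivier and Rauch \cite{JMR96} proved that smooth solutions of \eqref{model} are global if the second and third derivatives of $V$ are bounded. This rules out the cubic restoring force, the cubic/quintic one, and every other nonlinear polynomial law. To our knowledge, global regularity for large data in dimension three has remained open in all these cases. The long time behavior of weak solutions is studied in \cite{Joch}. Global results are available for the Maxwell--Bloch and Maxwell--Landau--Lifshitz systems \cite{DR,JMR00,Dumas,DS}, but there the material variable is bounded by the structure of the equations. Recent results show that the answer cannot be taken for granted. A positive energy does not prevent blow-up for supercritical wave equations \cite{CIP,SWZ}, and a retarded response of the medium does not prevent it for the Zakharov system \cite{Liu,Yin}.

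Our results fall into two groups.

\medbreak\noindent
\textsc{General confining potentials}\\
Let $V$ grow like $|P|^{2m}$, with any $m\geq2$. No convexity or isotropy is required.
\begin{enumerate}
\item Smooth solutions. All solutions with $H^s$ data, $s\geq2$, are global (Theorem \ref{thsmooth}). For isotropic polynomials of degree at least four this settles the question completely: all smooth solutions are global if and only if the leading coefficient of $V$ is positive (Remark \ref{remblow}).
\item Rough solutions. Global existence and uniqueness persist for square integrable electromagnetic fields and discontinuous media, provided that the initial state of the oscillators is bounded (Theorem \ref{through}).
\end{enumerate}

\medbreak\noindent
\textsc{The isotropic cubic oscillator}\\
If $\nu=0$ and $V(P)=\frac12\omega_0^2|P|^2+\frac14|P|^4$, no boundedness is needed. Every finite energy datum satisfying Gauss's law generates exactly one global finite energy solution (Theorem \ref{thenergy}).

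\medbreak
The method shares one step, the integration in time of non-resonant terms, with the justification of the envelope approximation in \cite[\S3.2]{DLS}, which follows \cite{CL}. There, the solution is split according to its polarization, the components that oscillate out of resonance are integrated by parts in time, and a slow equation remains for the envelope. Our setting has no small parameter $\varepsilon$. An oscillator of large amplitude has a large frequency, and this frequency plays the role of $1/\varepsilon$. The transverse field is integrated once in time, and the resulting bound on the envelope of the oscillator is uniform in $x$. The longitudinal field costs a logarithm, which is exactly the admissible loss for every $m$. For finite energy data, $\varepsilon$ varies from point to point. We then also integrate in time the field that faster oscillators exert on slower ones.

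Several other ingredients are borrowed. The separate treatment of the transverse and longitudinal fields, with logarithmic estimates, is that of \cite{JMR96,JMR00}. The way we handle logarithms goes back to Yudovich \cite{Yud} and Brezis--Gallouet \cite{BG}. Lemma \ref{lemwave} is a classical reversed Strichartz estimate (see \cite{BeGo}). The canonical momentum and the action-angle description of a central force are standard in mechanics.

Section \ref{secmodel} gives the general form of the system. Section \ref{secenv} contains the envelope estimate and the results for general potentials. Section \ref{seckerr} treats the cubic oscillator in the energy space, and Section \ref{secopen} lists some open problems. The computations on the free oscillator are in the appendix.

\subsection{Notations}
We write\\
- $\|\cdot\|_r$ for the norm of $L^r(\R^3,dx)$, and $\one_S$ for the indicator of a set $S$;\\
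- $\pi_\parallel=\nabla\Delta^{-1}\dv$ and $\pi_\perp=1-\pi_\parallel$ for the longitudinal and transverse projectors;\\
- $\delta f=f^1-f^2$ when two solutions are compared.\\
We shall use the Calder\'on--Zygmund bound \cite[Chapter II]{Stein}
\begin{equation}\label{CZ}
\|\pi_\parallel f\|_r\leq Cr\|f\|_r\qquad(2\leq r<\infty),
\end{equation}
where $C$ is independent of $r$.

\section{The Maxwell equations and a general formulation}\label{secmodel}

\subsection{The system}
To allow for several resonances and for inhomogeneous media, we take $P$ and $Q$ with values in $\R^N$ and consider
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\dt B+\curl E=0,\quad&\dt E-\curl B=-\gamma Q,\vspace{1mm}\\
\dt P=Q,&\dt Q+\nu Q+\nabla V(P)=\gamma^TE.
\end{array}\right.
\end{equation}
We set $U=(B,E,P,Q)$. The model \eqref{model} corresponds to $N=3$ and $\gamma=I$.

\begin{assumption}\label{ass}
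(i) The $3\times N$ matrix $\gamma(x)$ is real, measurable and bounded, and $\nu\geq0$ is a constant.\\
(ii) The potential $V$ is smooth, $V(0)=0$, $\nabla V(0)=0$, and there are $m\geq2$ and $c,C>0$ such that
$$
V(P)\geq c|P|^{2m}-C,\qquad|\nabla^2V(P)|+(1+|P|)|\nabla^3V(P)|\leq C(1+|P|)^{2m-2}.
$$
\end{assumption}

\begin{example}
Point (ii) holds for every polynomial of degree $2m\geq4$, without constant or linear term, whose top degree part is positive away from the origin. In particular it holds for the cubic/quintic medium of \cite{DLS},
$$
V(P)=a_1|P|^2-a_3|P|^4+a_5|P|^6,\qquad a_1,a_3,a_5>0.
$$
The choice $\gamma=\one_\Omega I$ describes a sample $\Omega$ of arbitrary shape in vacuum.
\end{example}

\subsection{The Cauchy problem}
The energy space $\cE$ is defined by $U\in L^2$ and $P\in L^{2m}$. A {\it finite energy solution} on $[0,T]$ is a solution in the sense of distributions that belongs to $L^\infty([0,T];\cE)$. No energy inequality is required. Such a solution is weakly continuous in time. Since $\dt P$ and $\dt Q$ are locally integrable, the second line of \eqref{sys} holds as an ODE for almost every $x$. If moreover $\nabla V(P)\in L^\infty([0,T];L^2)$, then $U\in C([0,T];L^2)$ and
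\begin{equation}\label{energy}
\frac{d}{dt}\int\frac12\big(|B|^2+|E|^2+|Q|^2\big)+V(P)\,dx=-\nu\|Q\|_2^2.
\end{equation}

\subsection{Transverse and longitudinal fields}
Let $A=\curl(-\Delta)^{-1}B\in\dot H^1\subset L^6$ and $F=\pi_\parallel E$. The first line of \eqref{sys} gives
\begin{equation}\label{fields}
E=-\dt A+F,\qquad(\dt^2-\Delta)A=\pi_\perp(\gamma Q),\qquad F=F_*-\pi_\parallel(\gamma P).
\end{equation}
Here $F_*=\pi_\parallel(E_0+\gamma P_0)$ is the static field of the free charges, which vanishes under Gauss's law $\dv(E_0+\gamma P_0)=0$. We integrate the transverse field in time by introducing the canonical momentum $\Pi=Q+\gamma^TA$. The oscillator then solves
\begin{equation}\label{osc}
\dt P=\Pi-\gamma^TA,\qquad\dt\Pi=-\nabla V(P)-\nu Q+\gamma^TF.
\end{equation}

\section{The envelope estimate and global existence}\label{secenv}

\subsection{The transverse field}
The oscillator located at $x$ only feels the field on the line $\R\times\{x\}$. On such a line, $A$ is controlled by the energy.

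\begin{lemma}\label{lemwave}
If $(\dt^2-\Delta)u=f$ on $[0,T]\times\R^3$, then
$$
\operatorname*{ess\,sup}_x\|u(\cdot,x)\|_{L^2(0,T)}\leq C\Big(\|\nabla u(0)\|_2+\|\dt u(0)\|_2+\int_0^T\|f\|_2\,dt\Big).
$$
\end{lemma}
\begin{proof}
For a Schwartz function $g$, one has
$$
e^{\pm it|D|}g(x)=c\int_0^\infty e^{\pm itr}\int_{\mathbb S^2}e^{ir\sigma\cdot x}\,\widehat g(r\sigma)\,d\sigma\,r^2dr.
$$
By Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality on $\mathbb S^2$, the $L^2_t$ norm of this function is at most $C\|\nabla g\|_2$. The lemma follows by density, Duhamel's formula and Minkowski's inequality.
\end{proof}

\subsection{The longitudinal field}
For $q\geq1$, we equip $L^\infty+L^2$ with the norm
$$
[f]_q=\inf\big\{\|f_1\|_\infty+e^q\|f_2\|_2,\quad f=f_1+f_2\big\}.
$$
It is monotone with respect to $|f|$, and it is finite and continuous on $L^2$.

\begin{lemma}\label{lemlong}
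For $f\in L^2$ and $q\geq1$, one has $[\pi_\parallel f]_q\leq Cq([f]_q+\|f\|_2)$.
\end{lemma}
\begin{proof}
Let $r=2q+2$. The part of a function $g$ where $|g|>e\|g\|_r$ has $L^2$ norm at most $e^{-q}\|g\|_r$, so that $[g]_q\leq(e+1)\|g\|_r$. If $f=f_1+f_2$, then $\|f_1\|_r\leq\|f_1\|_\infty+\|f\|_2+\|f_2\|_2$. We apply \eqref{CZ} to $f_1$, and use $\|\pi_\parallel f_2\|_2\leq\|f_2\|_2$.
\end{proof}

\subsection{The envelope estimate}
The estimate will also be needed for saturated approximations of $V$. Fix a smooth function $0\leq\chi\leq1$, equal to $1$ for $|P|\leq1$ and to $0$ for $|P|\geq2$. For $R\geq1$, set
$$
V_R(P)=\chi(P/R)V(P)+\big(1-\chi(P/R)\big)R^{2m-2}|P|^2,\qquad V_\infty=V.
$$
Let $\varpi_R=1+\min(|P|,R)^{m-1}$ and $\widetilde V_R=V_R+\frac K2|P|^2$. If the constant $K$ is large enough, Assumption \ref{ass} gives, uniformly in $R\in[1,\infty]$,
\begin{equation}\label{VR}
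\widetilde V_R\simeq|P|^2\varpi_R^2,\qquad|\nabla\widetilde V_R|+|\nabla V_R|\lesssim|P|\varpi_R^2\lesssim1+\widetilde V_R,\qquad|\nabla^2V_R|\lesssim\varpi_R^2.
\end{equation}
For a solution with potential $V_R$ that satisfies the energy identity, the quantity $\int\frac12(|B|^2+|E|^2+|Q|^2)+\widetilde V_R(P)$ has derivative at most $K\int P\cdot Q$. By Gronwall's lemma,
\begin{equation}\label{L2}
\sup_{[0,T]}\Big(\|U\|_2^2+\int\widetilde V_R(P)\,dx\Big)\leq C(T,\|U_0\|_\cE).
\end{equation}

\begin{proposition}\label{propenv}
Let Assumption \ref{ass} hold and $R\in[1,\infty]$. Let $U\in L^\infty([0,T];L^2)$ solve \eqref{sys} with potential $V_R$, and be of finite energy if $R=\infty$. Assume that
$$
\sup_{[0,T]}\|U\|_2+\|P_0\|_\infty+\|\Pi_0\|_\infty+\|F_*\|_\infty\leq M.
$$
There are $C_*,c_*>0$, depending on $T$ and $M$ but not on $R$, such that on $[0,T]$,
\begin{align}
[P(t)]_q&\leq C_*q^{\frac1{m-1}}&&(1\leq q\leq R^{m-1}),\label{Pq}\\
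\|\nabla V_R(P(t))-\nabla V_\rho(P(t))\|_2&\leq C_*e^{-c_*\rho^{m-1}}&&(C_*\leq\rho\leq R,\ \rho<\infty).\label{tail}
\end{align}
\end{proposition}
\begin{proof}
\emph{Step 1.} Define the envelope $\fa=(1+\frac12|\Pi|^2+\widetilde V_R(P))^{1/2}$. By \eqref{osc}, for almost every $x$,
$$
\dt\fa^2=-\nabla\widetilde V_R(P)\cdot\gamma^TA+\Pi\cdot\big(KP-\nu\Pi+\nu\gamma^TA+\gamma^TF\big).
$$
The fast terms have cancelled, and \eqref{VR} yields $\dt\fa\lesssim(1+|A|)\fa+|F|$. By Lemma \ref{lemwave} and \eqref{fields}, $\int_0^T|A(t,x)|dt$ is bounded uniformly in $x$. Gronwall's lemma at fixed $x$ therefore gives
\begin{equation}\label{env}
\fa(t,x)\lesssim1+\int_0^t|\pi_\parallel(\gamma P)(s,x)|\,ds.
\end{equation}
\emph{Step 2.} Let $1\leq q\leq R^{m-1}$. Where $|P|^{m-1}\geq q$, one has $q|P|\leq|P|\varpi_R\lesssim\fa$. Hence $|P|\leq q^{\frac1{m-1}}+C\fa/q$ everywhere. The factor $1/q$ compensates the loss in Lemma \ref{lemlong}, and \eqref{env} implies
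$$
[P(t)]_q\lesssim q^{\frac1{m-1}}+\int_0^t[P(s)]_q\,ds,
$$
with a constant independent of $q$. Since $P\in C([0,T];L^2)$, the left-hand side is continuous. We get \eqref{Pq} with some constant $C_1\geq1$.\\
\emph{Step 3.} For $4C_1\leq\rho\leq R$, take $q=(\rho/4C_1)^{m-1}$. Then $P=f_1+f_2$ with $\|f_1\|_\infty\leq\rho/2$ and $\|f_2\|_2\leq\rho e^{-q}/2$. On $\{|P|>\rho\}$ one has $|P|\leq2|f_2|$, so that
$$
\|P\one_{|P|>\rho}\|_2\leq\rho\,e^{-(\rho/4C_1)^{m-1}}.
$$
The potentials $V_R$ and $V_\rho$ agree for $|P|\leq\rho$. By \eqref{VR}, the left-hand side of \eqref{tail} is thus at most
$$
C\sum_{j\geq0,\ 2^j\rho\leq R}(2^j\rho)^{2m-2}\|P\one_{|P|>2^j\rho}\|_2,
$$
and \eqref{tail} follows.
\end{proof}

\subsection{Smooth solutions}

\begin{theorem}\label{thsmooth}
Let Assumption \ref{ass} hold, and let $\gamma$ be smooth with bounded derivatives. For every $s\geq2$ and $U_0\in H^s(\R^3)$, the system \eqref{sys} has a unique solution $U\in C([0,\infty);H^s)$ with $U(0)=U_0$.
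\end{theorem}
\begin{proof}
Suppose that the maximal existence time $T^*$ is finite. By Moser's inequality, $\|P(t)\|_\infty$ is then unbounded on $[0,T^*)$. We show that this is impossible.\\
\emph{Step 1.} The functions $P_0$, $Q_0$ and $F_*$ are in $H^2\subset L^\infty$. Since $A(0)\in L^6$ and $\nabla A(0)\in H^2$, the momentum $\Pi_0$ is bounded too. By \eqref{L2} and Proposition \ref{propenv} with $R=\infty$, the bound \eqref{Pq} holds on $[0,T^*)$ for all $q\geq1$.\\
\emph{Step 2.} Let $J_h$ be a standard mollifier at scale $h=e^{-2q/3}$. If $P=f_1+f_2$, then
$$
\|P\|_\infty\leq\|J_hP\|_\infty+\|P-J_hP\|_\infty\lesssim\|f_1\|_\infty+h^{-3/2}\|f_2\|_2+h^{1/2}\|P\|_{H^2}.
$$
Thus $\|P\|_\infty\lesssim[P]_q+e^{-q/3}\|P\|_{H^2}$. Setting $y=e+\|P\|_{H^2}$ and $q=3\log y$, we obtain
\begin{equation}\label{log}
(1+\|P\|_\infty)^{m-1}\lesssim\log y.
\end{equation}
\emph{Step 3.} Assumption \ref{ass} and the inequality $\|\nabla P\|_4^2\lesssim\|P\|_\infty\|P\|_{H^2}$ give
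$$
\|\nabla V(P)\|_{H^2}\lesssim(1+\|P\|_\infty)^{2m-2}\|P\|_{H^2}\lesssim y\log^2y.
$$
Let $z=\|(B,E,Q)\|_{H^2}$. The $H^2$ energy estimate reads $z'\lesssim z+y\log^2y$, while $y'\leq z$. Therefore $Z=z+y\log y$ satisfies $Z'\lesssim Z\log Z$. It stays bounded on $[0,T^*)$, and so does $\|P\|_\infty$.
\end{proof}

\begin{remark}\label{remblow}
Confinement is necessary, for an elementary reason. Let $\gamma=I$, and let $V$ be a polynomial in $|P|^2$, of degree at least four in $P$, with negative leading coefficient. The ansatz $B=0$, $P=-E=p(t){\bf e}_1$ leads to an ODE for which $p''+\nu p'\geq cp^3$ when $p$ is large. Its solution blows up if $p(0)$ is large and $p'(0)=0$. Cutting off the data outside a large ball and using the finite speed of propagation, one gets blow-up from $C_c^\infty$ data that satisfy Gauss's law.
\end{remark}

\subsection{Rough fields and discontinuous media}

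\begin{theorem}\label{through}
Let Assumption \ref{ass} hold. Let $U_0\in\cE$ be such that $P_0$, $\Pi_0$ and $F_*$ are bounded. For every $T>0$, the system \eqref{sys} has exactly one finite energy solution on $[0,T]$ with datum $U_0$. It belongs to $C([0,T];L^2)$ and satisfies \eqref{energy}.
\end{theorem}
\begin{proof}
\emph{Step 1.} For $R<\infty$, the map $\nabla V_R$ is globally Lipschitz, so the system with potential $V_R$ has a solution $U^R\in C([0,T];L^2)$. By \eqref{L2}, Proposition \ref{propenv} applies to $U^R$ uniformly in $R$. It also applies to any finite energy solution of \eqref{sys}. For such a solution, \eqref{tail} shows that $\nabla V(P)\in L^\infty([0,T];L^2)$, which gives continuity and \eqref{energy}.\\
\emph{Step 2.} Let $U^1,U^2$ be two of these solutions, associated to $R_1,R_2\in[1,\infty]$. Take a finite $\rho$ with $C_*\leq\rho\leq\min(R_1,R_2)$, and set $\lambda=\rho^{m-1}$. By \eqref{tail}, both solve the system with potential $V_\rho$, up to an error $O(e^{-c_*\lambda})$ in $L^2$. The Lipschitz constant of $\nabla V_\rho$ is $O(\lambda^2)$. Hence $y=\|(\delta B,\delta E,\lambda\delta P,\delta Q)\|_2$ satisfies $y'\leq C\lambda y+Ce^{-c_*\lambda}$. With $\tau=c_*/(2C)$, it follows that
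$$
\|\delta U(t)\|_2\lesssim\lambda e^{c_*\lambda/2}\big(\|\delta U(t_0)\|_2+e^{-c_*\lambda}\big)\qquad(t_0\leq t\leq t_0+\tau).
$$
\emph{Step 3.} Take $R_1=R_2=\infty$ and let $\rho\to\infty$. This proves uniqueness on successive intervals of length $\tau$. Letting first $R_1,R_2\to\infty$ and then $\rho\to\infty$, we see in the same way that $U^R$ converges in $C([0,T];L^2)$ to some $U$. By \eqref{tail}, $\nabla V_R(P^R)$ converges to $\nabla V(P)$ in $L^\infty([0,T];L^2)$. Finally, \eqref{L2} and Fatou's lemma show that $U$ has finite energy.
\end{proof}

\section{The cubic oscillator in the energy space}\label{seckerr}

In this section $N=3$, $\gamma=I$, $\nu=0$ and
\begin{equation}\label{kerr}
V(P)=\tfrac12\omega_0^2|P|^2+\tfrac14|P|^4,\qquad\omega_0>0.
\end{equation}
All solutions satisfy Gauss's law $\dv(E+P)=0$. By \eqref{fields},
\begin{equation}\label{duff}
\dt Q+|P|^2P=-\dt A-\bS P,\qquad\bS=\pi_\parallel+\omega_0^2,
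\end{equation}
and $\bS$ obeys the bound \eqref{CZ}.

\begin{theorem}\label{thenergy}
Let $V$ be given by \eqref{kerr} and $\nu=0$. For every $U_0\in\cE$ with $\dv(E_0+P_0)=0$, the system \eqref{model} has a global solution $U\in C([0,\infty);\cE)$ with constant energy. On each interval $[0,T]$, it is the only finite energy solution with datum $U_0$.
\end{theorem}

For such data, the set $\{|P|>\rho\}$ is not exponentially small, and the Lipschitz bound used above is too crude. We shall use instead that the slow variables of an oscillator evolve at a rate independent of its amplitude.

\subsection{The profile of a single oscillator}
For $X=(p,\xi)\in\R^3\times\R^3$, set
$$
v(X)=(\xi,-|p|^2p),\qquad\alpha(X)=(|p|^4+2|\xi|^2)^{1/4}.
$$
Rotations act on $p$ and $\xi$ simultaneously. The next lemma is proved in Appendix \ref{app}. It provides a fast phase $s$, slow variables $\omega$ and $\kappa$, and a primitive $\cY$ of $p$ along the flow.

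\begin{lemma}\label{lemaa}
On $\R^6\setminus\{0\}$, there is a smooth action $(\Psi_s)_{s\in\R/2\Z}$ that preserves $\alpha$ and commutes with rotations, and there are smooth functions $\omega$ (scalar), $\kappa$ and $\cY$ (with values in $\R^3$) such that
$$
v(X)=\omega(X)\,\partial_s\Psi_s(X)_{|s=0}+\kappa(X)\times X,\qquad d\omega\cdot v=0,\quad d\kappa\cdot v=0,\quad d\cY\cdot v=p.
$$
\end{lemma}

An oscillator of amplitude $\ell\geq1$ will be described by
\begin{equation}\label{ode}
X'=\ell\,v(X)+\ell^{-1}W(t),\qquad Y(t)=\ell\int_0^tp\,ds,\qquad W\in L^1(0,\tau).
\end{equation}

\begin{lemma}\label{lemode}
There are absolute constants $c_0,C_0,C>0$ with the following properties.\\
(i) If $\alpha(X(0))\leq1$, then $\alpha(X(t))\leq1+C\ell^{-1}\int_0^\tau|W|$. If also $\int_0^\tau|W|\leq c_0\ell$, then $\alpha(X(t))\leq2$.\\
(ii) If $\frac12\leq\alpha(X(0))\leq1$ and $\int_0^\tau|W|\leq c_0\ell$, then $X$ stays in $\mathcal K=\{\frac14\leq\alpha\leq2\}$ and $|Y|\leq C_0$.\\
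(iii) Let $X^1,X^2$ be as in (ii), with forcings $W^1,W^2$ and the same initial value. Then $\Phi=|\delta X|+\ell|\delta\omega(X)|+\ell|\delta\kappa(X)|+|\delta Y|$ satisfies
$$
\Phi(t)\leq C\int_0^t\big(\Phi+|W^1||\delta X|+|\delta W|\big)ds,\qquad\Phi\leq C+C\int_0^\tau\big(|W^1|+|W^2|\big).
$$
\end{lemma}
\begin{proof}
One has $d\alpha\cdot v=0$, and $\nabla\alpha$ is bounded on $\{\alpha\geq\frac14\}$. This gives the claims on $\alpha$. Lemma \ref{lemaa} yields
$$
\ell\,\omega(X)'=d\omega\cdot W,\qquad\ell\,\kappa(X)'=d\kappa\cdot W,\qquad Y(t)=\cY(X(t))-\cY(X(0))-\frac1\ell\int_0^td\cY\cdot W.
$$
These identities give the bound on $Y$ and the second inequality in (iii). They also bound $\ell|\delta\omega|$, $\ell|\delta\kappa|$ and $|\delta Y|$ by $C\int_0^t(|W^1||\delta X|+|\delta W|)$, with an extra term $C|\delta X(t)|$ for $\delta Y$.

It remains to estimate $\delta X$. The profile $z(t,s)=\Psi_s(X(t))$ is periodic in $s$ and solves
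$$
\dt z=\ell\omega(X)\,\partial_sz+\ell\kappa(X)\times z+\ell^{-1}d\Psi_s(X)W.
$$
The singular operator $\ell\omega\partial_s+\ell\kappa\times$ is skew-symmetric on $L^2(\R/2\Z)$. Therefore
$$
\frac d{dt}\|\delta z\|_{L^2_s}\lesssim\ell|\delta\omega|+\ell|\delta\kappa|+|W^1||\delta X|+|\delta W|.
$$
The maps $\Psi_{\pm s}$ are uniformly Lipschitz on the invariant compact set $\mathcal K$, so that $\|\delta z\|_{L^2_s}\simeq|\delta X|$. This proves (iii).
\end{proof}

\subsection{Comparison of two solutions}
Fix $U_0$ as in Theorem \ref{thenergy}, and let $a_0=\alpha(P_0,\Pi_0)$. Since $P_0\in L^4$ and $\Pi_0\in L^2+L^6$, the function $a_0^4$ is integrable on $\{a_0>1\}$.

\begin{proposition}\label{propcomp}
For every $M$, there are $C>0$ and $\tau_0\in(0,1]$, depending only on $M$ and $\omega_0$, such that the following holds for $\tau\leq\tau_0$ and $q\geq q_0(M,U_0)$. Let $S\subset\{a_0>q\}$ be measurable and $\eta=\|a_0\one_S\|_4$. Let $U^1,U^2$ be finite energy solutions on $[0,\tau]$, bounded by $M$ in $\cE$. Assume that at $t=0$,
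\begin{itemize}
\item $B^i=B_0$ and $\pi_\perp E^i=\pi_\perp E_0$;
\item $(P^i,\Pi^i)=(P_0,\Pi_0)$ outside $S$, and $\alpha(P^i,\Pi^i)\leq a_0$ on $S$.
\end{itemize}
Then
$$
\sup_{[0,\tau]}\|U^1-U^2\|_\cE\leq Ce^{q/3}(\eta+e^{-q})^{2/3}.
$$
\end{proposition}
\begin{proof}
Implicit constants depend only on $M$ and $\omega_0$.\\
\emph{Step 1. Sorting the oscillators by frequency.} Set
$$
\Omega_0=\{a_0\leq q\},\qquad\Omega_k=\{2^{k-1}q<a_0\leq2^kq\}\quad(k\geq1).
$$
Let $\ell(x)=\ell_k:=2^kq$ on $\Omega_k$, and $d\mu=\ell^4dx$. For $q$ large, $\mu(\Omega_0^c)\leq1$ and $\epsilon:=\eta+e^{-q}\leq1$. With the obvious meaning for $\Omega_{>k}$ and $\Omega_{\leq k}$, define
$$
T_>f=\sum_{k\geq0}\one_{\Omega_k}\bS(f\one_{\Omega_{>k}}),\qquad T_\leq f=\sum_{k\geq0}\one_{\Omega_k}\ell_k^{-1}\bS(\ell f\one_{\Omega_{\leq k}}).
$$
For $r\geq6$, one has $\sum_{k<j}\ell_k^4\leq\ell_j^4$ and $\sum_{k\geq j}\ell_k^{4-r}\ell_j^r\leq2\ell_j^4$. Applying \eqref{CZ} to each term and summing, we get
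\begin{equation}\label{T}
\|T_>f\|_{L^r(\mu)}+\|T_\leq f\|_{L^r(\mu)}\lesssim r\|f\|_{L^r(\mu)}\qquad(r\geq6).
\end{equation}
Both operators are also bounded, uniformly in $q$, for the norm
$$
\tn f=\|f\|_{L^2(\mu)}+\|f\|_{L^6(\mu)}.
$$
Indeed, on $\Omega_0^c$ the $L^2(\mu)$ norm is controlled by the $L^6(\mu)$ norm. On $\Omega_0$, we use the boundedness of $\bS$ on $L^2$ and $\ell\geq q$.

\noindent\emph{Step 2. Integrating the field of the faster oscillators.} Let $Y^i=\int_0^tP^ids$. Let $\cG$ be the set of points $x\notin S$ such that, for $i=1,2$ and all $t\leq\tau$, one has $|P^i|\leq2\ell$ and also, if $x\notin\Omega_0$, $|Y^i|\leq C_0$. Dropping the index $i$, set
$$
\cA=A+T_>(Y\one_{\cG\setminus\Omega_0}),\qquad X=(p,\xi)=\big(\ell^{-1}P,\ \ell^{-2}(Q+\cA)\big).
$$
On $\Omega_k$, split the source of $\bS P$ in \eqref{duff} over $\cG\cap\Omega_{>k}$, $\cG\cap\Omega_{\leq k}$ and $\cG^c$. The first part is $\dt(\cA-A)$. It follows that, for almost every $x$, $X$ and $Y$ satisfy \eqref{ode} with $W=-(A,0)-W_1-W_2$, where
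$$
W_1=\big(T_>(Y\one_{\cG\setminus\Omega_0}),\ T_\leq(p\one_\cG)\big),\qquad W_2=\big(0,\ \ell^{-1}\bS(P\one_{\cG^c})\big).
$$
Since $\cA(0)=A(0)$, we have $\alpha(X(0))\leq1$ everywhere, and $\alpha(X(0))\geq\frac12$ outside $S\cup\Omega_0$.

\noindent\emph{Step 3. The exceptional set is small.} The function $Y\one_{\cG\setminus\Omega_0}$ is bounded by $C_0$ and supported in a set of $\mu$-measure at most $1$. The function $p\one_\cG$ is bounded by $2$, and $\|p\|_{L^4(\mu)}=\|P\|_4\leq M$. By \eqref{T}, there is $C_1$ such that
\begin{equation}\label{W1}
\|W_1^i(t)\|_{L^r(\mu)}\leq C_1r\qquad(r\geq6).
\end{equation}
Let $w^i$ be equal to $|W_1^i|$ where $|W_1^i|>e^5C_1q$, and to $0$ elsewhere. Taking $r=q$, we find $\|w^i\|_{L^j(\mu)}\leq e^5C_1qe^{-5q/j}\leq e^{-q}$ for $j=2,4$ and $q$ large. Define
$$
g(x)=\sum_{i=1,2}\int_0^\tau\big(w^i+|W_2^i|\big)dt,\qquad\cH=\{x\notin S,\ g(x)\leq1\}.
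$$
Lemma \ref{lemwave} gives $\int_0^\tau|A^i|dt\lesssim1$ uniformly in $x$. Hence, for $\tau_0$ small and $q$ large,
$$
\int_0^\tau|W^i|\,dt\leq\tfrac12c_0q+g.
$$
By Lemma \ref{lemode}, it follows that $\cH\subset\cG$, and that everywhere
\begin{equation}\label{amp}
|P^i|+|Q^i+\cA^i|^{1/2}\lesssim\ell+g.
\end{equation}
Let $b=\|(\ell+g)\one_{\cH^c}\|_4$. We have $\ell+g\leq2\ell g$ where $g>1$, and $\ell+g\leq4a_0$ on the rest of $\cH^c$. Thus $b\lesssim\eta+\|g\|_{L^4(\mu)}$. On the other hand,
$$
\|g\|_{L^4(\mu)}\lesssim e^{-q}+\tau\sup_{t,i}\|P^i\one_{\cG^c}\|_4.
$$
The right-hand side is finite, and by \eqref{amp} it is $\lesssim e^{-q}+\tau b$. For $\tau_0$ small, we conclude that
\begin{equation}\label{bad}
b+\|g\|_{L^4(\mu)}\lesssim\epsilon,\qquad|\cH^c|\leq\mu(\cH^c)\leq b^4.
\end{equation}
Moreover, since $\ell\geq q$,
$$
\|W_2^i\one_{\Omega_0}\|_{L^2(\mu)}\lesssim q\|(\ell+g)\one_{\cH^c}\|_2\leq b^2.
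$$
Using $g\leq1$ on $\cH$ to estimate the $L^6(\mu)$ norm, we arrive at
\begin{equation}\label{bad2}
\tn{g\one_\cH}+\tn{\one_{\cH^c}}\lesssim\epsilon^{2/3}.
\end{equation}

\noindent\emph{Step 4. The difference of the oscillators.} Let $\Phi$ be as in Lemma \ref{lemode}(iii) on $\cH\setminus\Omega_0$, equal to $|\delta X|$ on $\cH\cap\Omega_0$, and equal to $0$ elsewhere. On $\cH$, the functions $X^i$ are bounded and have the same initial value. There we have
$$
|W^1||\delta X|\lesssim(q+|A^1|)\Phi+w^1+|W_2^1|,\qquad|\delta W|\leq|\delta A|+|\delta W_1|+|W_2^1|+|W_2^2|.
$$
On $\cH\setminus\Omega_0$, we insert these bounds in Lemma \ref{lemode}(iii), and remove the term $|A^1|\Phi$ by Gronwall's lemma at fixed $x$. On $\cH\cap\Omega_0$, we use \eqref{ode} directly, with $\ell=q$. In both cases,
\begin{equation}\label{Phi}
\Phi(t)\lesssim\int_0^t\big(q\Phi+\theta|\delta A|+|\delta W_1|\big)ds+g\one_\cH,
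\end{equation}
where $\theta=1/q$ on $\Omega_0$ and $\theta=1$ elsewhere. The functions $\delta Y\one_{\cG\setminus\Omega_0}$ and $\delta p\one_\cG$ are bounded by $\Phi+C\one_{\cH^c}$. By Step 1 and \eqref{bad2},
\begin{equation}\label{dW1}
\tn{\delta W_1}\lesssim\tn\Phi+\epsilon^{2/3}.
\end{equation}

\noindent\emph{Step 5. The difference of the fields.} Set
$$
D(t)=\operatorname*{ess\,sup}_x\|\delta A(\cdot,x)\|_{L^2(0,t)}+\sup_{[0,t]}\big(\|\delta A\|_{H^1}+\|\dt\delta A\|_2\big).
$$
The Cauchy data of $\delta A$ vanish. Lemma \ref{lemwave} and the energy estimate for the wave equation give $D(t)\lesssim\int_0^t\|\delta Q\|_2\,ds$. Now $Q=\ell^2\xi-\cA$ and $|\cA|\leq|A|+|W_1|$. On $\cH$, we therefore have
$$
\|\delta Q\one_\cH\|_2\leq\|\Phi\|_{L^2(\mu)}+\|\delta A\|_2+\|\delta W_1\|_2.
$$
On $\cH^c$, \eqref{amp}, \eqref{W1} and \eqref{bad} give
$$
\|Q^i\one_{\cH^c}\|_2\lesssim b^2+|\cH^c|^{1/3}\big(\|A^i\|_6+\|W_1^i\|_6\big)\lesssim\epsilon^{2/3}.
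$$
With $\mathcal N=\tn\Phi+D$, it follows from \eqref{dW1} that
\begin{equation}\label{dQ}
\|\delta Q\|_2\lesssim\mathcal N+\epsilon^{2/3},\qquad D(t)\lesssim\int_0^t\mathcal N\,ds+\epsilon^{2/3}.
\end{equation}

\noindent\emph{Step 6. Conclusion.} We use the $L^\infty_xL^2_t$ bound for $\delta A$ on $\Omega_0^c$, and the embedding $H^1\subset L^2\cap L^6$ on $\Omega_0$. This gives
$$
\tn{\textstyle\int_0^t\theta|\delta A|\,ds}\lesssim D(t)+q\int_0^tD\,ds.
$$
Together with \eqref{bad2}--\eqref{dQ}, it yields
$$
\mathcal N(t)\leq Cq\int_0^t\mathcal N\,ds+C\epsilon^{2/3}.
$$
For fixed $q$, the function $\mathcal N$ is bounded. Indeed, $\Phi\lesssim q$ by Lemma \ref{lemode}, $\mu(\Omega_0^c)\leq1$, and $\delta X\one_{\Omega_0}\in L^\infty([0,\tau];L^2)$. If $C\tau_0\leq\frac13$, Gronwall's lemma gives $\mathcal N\lesssim e^{q/3}\epsilon^{2/3}$.

This controls $\delta Q$ by \eqref{dQ}. Next, $\|\delta P\|_2\lesssim\eta^2+\int_0^t\|\delta Q\|_2\,ds$ and $\|\delta P\|_4\lesssim\tn\Phi+b$. Finally, $\delta B=\curl\delta A$ and $\delta E=-\dt\delta A-\pi_\parallel\delta P$.
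\end{proof}

\subsection{Existence and uniqueness}
\begin{proof}[Proof of Theorem \ref{thenergy}]
For uniqueness, apply Proposition \ref{propcomp} with $S=\emptyset$ and let $q\to\infty$. Two finite energy solutions with the same datum then agree on $[0,\tau_0]$. Since $\tau_0$ depends only on their bound in $\cE$, the argument can be repeated up to time $T$.

For existence, let $S_j=\{a_0>j\}$ and
$$
B_0^j=B_0,\quad P_0^j=P_0\one_{S_j^c},\quad Q_0^j=Q_0-\Pi_0\one_{S_j},\quad E_0^j=\pi_\perp E_0-\pi_\parallel P_0^j.
$$
These data satisfy Gauss's law and converge to $U_0$ in $\cE$. Moreover $P_0^j$ and $\Pi_0^j=\Pi_0\one_{S_j^c}$ are bounded. Theorem \ref{through} provides global solutions $U^j$ with constant energy. They are continuous in $\cE$, because $P^j$ is continuous in $L^2$ and, by \eqref{tail}, locally bounded in time with values in $L^6$.

Apply Proposition \ref{propcomp} to $U^j$ and $U^{j'}$, with $j'>j\geq q$ and $S=S_j$. Since $\|a_0\one_{S_j}\|_4\to0$,
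$$
\limsup_{j,j'\to\infty}\ \sup_{[0,\tau_0]}\|U^j-U^{j'}\|_\cE\leq Ce^{-q/3}
$$
for every large $q$. Hence $U^j$ converges in $C([0,\tau_0];\cE)$ to a solution with constant energy. As $\tau_0$ depends only on this energy, the solution extends to all times.
\end{proof}

\section{Open problems}\label{secopen}

\subsection{Other potentials in the energy space}
Lemma \ref{lemode} uses two features of \eqref{kerr}. The free oscillator is integrable, and its frequency grows only linearly with its amplitude. For other potentials, we have proved uniqueness only under the hypotheses of Theorem \ref{through}.

\begin{openproblem}
Decide whether all finite energy solutions are unique for anisotropic quartic potentials, and for isotropic potentials of degree six or more.
\end{openproblem}

\subsection{Unequal growth}
Assumption \ref{ass} requires the same growth in every direction. If the medium is soft in one direction and stiff in another, the soft component can produce a longitudinal field that drives the stiff one, and the balance behind \eqref{log} is lost.

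\begin{openproblem}
Are smooth solutions of \eqref{model} global for $V(P)=P_1^2+P_2^4+P_3^8$?
\end{openproblem}

\subsection{The size of the field at the focus}
Theorem \ref{thsmooth} shows that the blow-up of the NLS approximation of a cubic/quintic medium does not correspond to any singularity of the Maxwell solution. Our constants are not uniform in the parameter $\varepsilon$ of \cite{DLS}, however, and they do not describe the focal region.

\begin{openproblem}
For wave packets whose NLS envelope blows up, determine the order of magnitude of $\sup|P|$ as $\varepsilon\to0$.
\end{openproblem}

\appendix
\section{Explicit computations for the quartic oscillator}\label{app}

We prove Lemma \ref{lemaa}. Let $\varphi_t$ be the flow of $v$. It commutes with rotations, and it conserves $h=\alpha^4/4>0$ and $L=p\times\xi$.

\subsection{The radial period}
The function $\varrho=|p|^2$ satisfies $\varrho''=4h-3\varrho^2$ and
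$$
(\varrho')^2=8h\varrho-2\varrho^3-4|L|^2=2(\varrho_+-\varrho)(\varrho-\varrho_-)(\varrho+\varsigma),
$$
with $0\leq\varrho_-\leq\varrho\leq\varrho_+$ and $\varsigma=\varrho_++\varrho_->0$. Setting $d=\varrho_+-\varrho_-$, we see that $\varrho$ admits the period
\begin{equation}\label{period}
T=\int_0^{2\pi}\frac{d\phi}{\sqrt{3\varsigma+d\cos\phi}}\leq\frac{2\pi}{\sqrt{2\varrho_+}}.
\end{equation}
The root $-\varsigma$ is simple, so $\varsigma$ and $d^2=\varsigma^2-8|L|^2/\varsigma$ are smooth functions of $(h,|L|^2)$. The integral is even in $d$. Hence $T$ is smooth on $\R^6\setminus\{0\}$.

\subsection{The angle of precession}
Each component of $p$ solves $y''+\varrho(t)y=0$. Let $\mathsf M(X)\in SL_2(\R)$ be the resolvent matrix of this equation at time $T$. It is smooth in $X$, and $\varphi_T(X)=\mathsf M X$, where $\mathsf M$ acts on the pair $(p,\xi)$.

If $L=0$, the motion is rectilinear and $\varphi_T(X)=-X$, so that $\operatorname{tr}\mathsf M=-2$. If $L\neq0$, then $\varphi_T(X)$ is obtained by rotating $X$ about $L$ through the angle $\Theta=\int_0^T|L|\varrho^{-1}dt$. We have the non-resonance property
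\begin{equation}\label{nonres}
0<\Theta<2\pi.
\end{equation}
Otherwise, some nonzero component of $p$ would vanish three times on $[0,T]$. By Sturm's comparison theorem its zeros are at least $\pi/\sqrt{\varrho_+}$ apart, and this contradicts \eqref{period}.

Next, $L\times X=\mathsf N X$, where
$$
\mathsf N=\begin{pmatrix}-p\cdot\xi&|p|^2\\-|\xi|^2&p\cdot\xi\end{pmatrix}\neq0.
$$
For $L\neq0$, the vectors $p$ and $\xi$ are independent, and therefore $\mathsf M=(\cos\Theta)I+\beta\mathsf N$ with $\beta=\sin\Theta/|L|$. Since $\mathsf N$ is traceless, $\beta=\operatorname{tr}(\mathsf M\mathsf N^T)/\operatorname{tr}(\mathsf N\mathsf N^T)$ extends smoothly across $\{L=0\}$. Near this set, $2\cos\Theta=\operatorname{tr}\mathsf M$ is close to $-2$, so that $\Theta$ is close to $\pi$ and
$$
\sigma:=\frac{\Theta-\pi}{|L|}=-\frac{\arcsin(\beta|L|)}{|L|}.
$$
This is a smooth function of $\beta$ and $|L|^2$. Thus $\sigma$ is smooth on $\R^6\setminus\{0\}$. It is invariant under $\varphi_t$ and under rotations, and
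$$
\varphi_T(X)=\mathsf R X,\qquad\mathsf R=-\exp(\sigma L\times).
$$

\subsection{The fast phase and the primitive}
Set $\Psi_s(X)=\exp(-s\sigma L\times)\varphi_{sT}(X)$. Both factors preserve $h$, $L$, $T$ and $\sigma$, and they commute. Hence $\Psi$ is a smooth flow that preserves $\alpha$ and commutes with rotations. Since $\Psi_1=-\mathrm{Id}$, it is $2$-periodic. Differentiating at $s=0$ gives the decomposition of $v$, with the conserved quantities $\omega=1/T$ and $\kappa=\sigma L/T$.

The $3\times3$ matrix $\mathsf R$ has eigenvalues $-1$ and $e^{\pm i\Theta}$, and it equals $-I$ when $L=0$. By \eqref{nonres}, $\mathsf R-I$ is invertible, and we may define
$$
\cY(X)=(\mathsf R-I)^{-1}\int_0^Tp(\varphi_tX)\,dt.
$$
This function is smooth. Its derivative along the flow is $(\mathsf R-I)^{-1}(\mathsf Rp-p)=p$, which completes the proof of Lemma \ref{lemaa}.

\end{document}
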